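# Holomorphic families of long ℂⁿ's: the Euclidean locus and pairwise inequivalent fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge2$. A subset $A$ of a Stein manifold is the set of parameters at which some holomorphic family of long $\mathbb C^n$'s has fibre $\mathbb C^n$ if and only if $A$ is an $F_{\sigma\delta}$ set. The remaining fibres can be chosen pairwise non-biholomorphic, without nontrivial automorphisms, and without nonconstant plurisubharmonic functions. This solves two problems of Forstnerič. The construction also gives a nontame holomorphic family of Stein manifolds.

## 1. Introduction

A *long $\mathbb C^n$* is a complex manifold that is the union of an increasing sequence of domains biholomorphic to $\mathbb C^n$. A *holomorphic family of long $\mathbb C^n$'s* is a holomorphic submersion $\pi:X\to S$ all of whose fibres $X_s$ are long $\mathbb C^n$'s. Throughout, $n\ge2$ and manifolds are second countable.

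### Previous results

Wold [W2] constructed the first non-Stein long $\mathbb C^n$. Forstnerič [F1, Theorem 1.1] proved the following. If $S$ is Stein, $A\subset S$ is a countable union of closed subvarieties, and $B\subset S\setminus A$ is countable, then there is a family with $X_s\cong\mathbb C^n$ for $s\in A$ and $X_s$ non-Stein for $s\in B$.

Boc Thaler and Forstnerič [BF] strengthened this so that the fibres over $B$ have no nonconstant plurisubharmonic functions. They also introduced the *stable core*, and used it to construct, one at a time, a continuum of inequivalent long $\mathbb C^n$'s without nontrivial automorphisms.

These theorems on families say nothing about the fibres outside $A\cup B$, and they do not distinguish the non-Stein fibres from one another. Forstnerič asked:

* What can be said about the set $\{s:X_s\cong\mathbb C^n\}$? Must it be a $G_\delta$, an $F_\sigma$, of first or second category? [F1, Problem 1.2]
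* Is there a family of long $\mathbb C^2$'s over the disc or the plane with pairwise non-biholomorphic fibres? [F1, Problem 1.3]

### New results

We solve both problems. An $F_{\sigma\delta}$ set is a countable intersection of countable unions of closed sets.

**Theorem A.** *Let $S$ be a Stein manifold, or more generally a complex manifold admitting an injective holomorphic map to some $\mathbb C^N$. For $A\subset S$ the following are equivalent.*

1. *$A$ is an $F_{\sigma\delta}$ set.*
2. *$A=\{s:X_s\cong\mathbb C^n\}$ for some holomorphic family of long $\mathbb C^n$'s over $S$.*
3. *$A=\{s:X_s\text{ is Stein}\}$ for some such family.*
4. *There is a smoothly trivial holomorphic family of long $\mathbb C^n$'s over $S$ such that $X_s\cong\mathbb C^n$ for every $s\in A$, while for every $s\notin A$:*
   * *all plurisubharmonic functions on $X_s$, hence all holomorphic functions, are constant;*
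   * *the identity is the only automorphism of $X_s$;*
   * *$X_s$ is not biholomorphic to $X_t$ for any $t\ne s$.*

Every $F_\sigma$ set and every $G_\delta$ set is $F_{\sigma\delta}$. In particular, Theorem A contains the theorems on families quoted above, and it replaces the countable set $B$ by all of $S\setminus A$. The case $A=\varnothing$ answers the second question. The case $A=S\setminus\{s_0\}$ shows that $\mathbb C^n$ can degenerate, at a single parameter, to a manifold without nonconstant holomorphic functions.

The existence part follows from a result that also prescribes the stable cores, which are defined in Section 2.

**Theorem B.** *Let $A\subset\mathbb C^N$ be an $F_{\sigma\delta}$ set. Let $B_s\subset\mathbb C^n$, $s\in\mathbb C^N$, be compact convex neighbourhoods of $0$ depending continuously on $s$ in the Hausdorff metric. There is a smoothly trivial holomorphic family $X\to\mathbb C^N$ of long $\mathbb C^n$'s, with $X$ a long $\mathbb C^{N+n}$, such that:*

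* *$X_s\cong\mathbb C^n$ for $s\in A$;*
* *for $s\notin A$, the fibre $X_s$ has no nonconstant plurisubharmonic functions, and its stable core is $e_s(\operatorname{int}B_s)$ for an injective holomorphic map $e_s:\mathbb C^n\to X_s$.*

A family of Stein structures on a fixed smooth manifold is *tame* if the holomorphic hull of each compact set is upper semicontinuous in the parameter. Forstnerič and Sigurðardóttir [FS] found a nontame smooth family. Whether there is a nontame *holomorphic* family is asked in [FS, Problem 5.13] and [FL, Problem 1.2(a)]. Our construction answers this too.

**Theorem C.** *There is a smoothly trivial holomorphic submersion $X\to\mathbb C$, with every fibre biholomorphic to $\mathbb C^n$, which is not tame at $0$.*

We do not decide whether every Stein long $\mathbb C^n$ is biholomorphic to $\mathbb C^n$.

### Method

Wold's construction enlarges hulls by passing through $\mathbb C^*\times\mathbb C^{n-1}\subset\mathbb C^n$. The main new tool is Proposition 3.3. It uses shears with large poles along the missing hyperplane to confine this effect to parameters near a prescribed cube. These local modifications are then scheduled by a priority argument, in the spirit of the finite injury method of recursion theory.

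## 2. Preliminaries

Write $\mathbb B_r$ for the open ball of radius $r$ about $0$ in $\mathbb C^n$, and put $Y=\mathbb C^*\times\mathbb C^{n-1}$. The $\mathcal O(\Omega)$-hull of a compact set $K$ is $\widehat K_\Omega$, and $\widehat K$ is the polynomial hull.

A *fibred embedding* is an injective holomorphic self-map of $\mathbb C^N\times\mathbb C^n$ of the form $\Phi(s,z)=(s,\Phi_s(z))$. For a subset $P$ of a space over $\mathbb C^N$, we write $P|_E$ for its part over $E$ and $P(s)$ for its fibre over $s$.

We use the following known facts.

**(F1)** Let $\Omega,\Omega'$ be Stein open subsets of a manifold, and let $K\subset\Omega\cap\Omega'$ be compact. If $\widehat K_{\Omega'}\subset\Omega$, then $\widehat K_{\Omega'}\subset\widehat K_\Omega$, by the Oka–Weil theorem. In particular, if $\Omega\subset\Omega'$ and $K$ has the same hull in both, then so does every compact subset of $K$.

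**(F2)** (Separation lemma; see [St].) Let $\Omega$ be Stein. If some $f\in\mathcal O(\Omega)$ maps two compact $\mathcal O(\Omega)$-convex sets into disjoint closed discs, then their union is $\mathcal O(\Omega)$-convex. Consequently, if $K$ is $\mathcal O(\Omega)$-convex and $\Gamma\subset\Omega\setminus K$ is compact, then $K\cup K'$ is $\mathcal O(\Omega)$-convex for every $\mathcal O(\Omega)$-convex $K'$ of sufficiently small diameter that meets $\Gamma$.

**(F3)** (Andersén–Lempert theory.) Let $\Omega$ be $\mathbb C^n$ or $Y$. Let $f_t$, $0\le t\le1$, be a smooth isotopy of injective holomorphic maps from a neighbourhood of a compact set $K\subset\Omega$ into $\Omega$. Suppose that $f_0=\mathrm{id}$ and that every $f_t(K)$ is $\mathcal O(\Omega)$-convex. Then $f_1$ is a uniform limit on $K$ of automorphisms of $\Omega$ ([AL], [FR], [V]; see [FK, §1]). The same holds for $\Omega=\mathbb C^N\times\mathbb C^n$, with fibred isotopies and fibred automorphisms ([K], [F2, Theorem 4.12.3]).

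**(F4)** Let $f$ be an injective holomorphic map into $\mathbb C^n$ defined near a compact convex set $K\subset\mathbb C^n$ containing $0$. If $f(K)$ is polynomially convex, then $f^{-1}$ is a uniform limit on $f(K)$ of automorphisms of $\mathbb C^n$. This follows from (F3) and the isotopy $(f(tz)-f(0))/t$, since the sets $f(tK)$ are polynomially convex by (F1).

**(F5)** (Wold [W1], using an example of Stolzenberg; see [F1, §4].) There are a compact set $M\subset Y$ with $0\in\widehat M$, a closed polydisc $\Delta\subset Y$, and $\gamma\in\operatorname{Aut}Y$ with $M\subset\gamma(\operatorname{int}\Delta)$. There is also an injective holomorphic map $\theta:\mathbb C^n\to Y$ whose image is Runge in $Y$. The case $n>2$ follows from the case $n=2$ by taking products.

**(F6)** If $f:z+\overline{\mathbb B}_\eta\to\mathbb C^n$ is continuous and $|f-\mathrm{id}|\le\eta$, then $f$ takes the value $z$. This is Brouwer's fixed point theorem.

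For a compact set $K$ in a long $\mathbb C^n$, say $Z=\bigcup Z_k$, let $\mathcal H(K)$ be the union of the hulls $\widehat K_\Omega$ over all Stein open sets $K\subset\Omega\subset Z$. This set is biholomorphically invariant. By (F1), it is the increasing union
$$\mathcal H(K)=\bigcup_{k:\,K\subset Z_k}\widehat K_{Z_k}.$$
Again by (F1), $\mathcal H(K)$ is relatively compact exactly when this sequence of hulls is eventually constant. Following [BF], the *stable core* of $Z$ is the set of points having a compact neighbourhood $K$ with this property.

**Lemma 2.1.** *Let a connected complex $n$-manifold $Z$ be the union of open sets $U_1\subset U_2\subset\cdots$. Suppose $g_i:U_i\to\mathbb C^n$ are injective holomorphic maps with $g_i(U_i)\supset\overline{\mathbb B}_{i+1}$ and $|g_{i+1}-g_i|<2^{-i}$ on $U_i$. Then $Z\cong\mathbb C^n$.*

*Proof.* The limit $g=\lim g_i$ satisfies $|g-g_i|\le1$ on $U_i$. By (F6) applied to $g\circ g_i^{-1}$, its image contains $\mathbb B_i$ for every $i$. So $g$ is surjective, and its Jacobian is not identically zero. By Hurwitz's theorem, $g$ is injective. ∎

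## 3. Enlarging hulls over one cube of parameters

Put $q=4N$. Use coordinates $(x,y,w)\in\mathbb C\times\mathbb C\times\mathbb C^{n-2}$, so that $Y=\{x\ne0\}$. For $c\in\mathbb C^q$ define $\sigma_c\in\operatorname{Aut}Y$ by
$$\sigma_c(x,y,w)=\Big(x,\ y+\sum_{i=1}^q c_ix^{-i},\ w\Big).$$
The first lemma is a stable version of [BF, Lemma 3.1].

**Lemma 3.1.** *Let $T\subset\mathbb C^n$ be compact and polynomially convex, and let $W$ be a closed ball disjoint from $T$. There are an injective holomorphic map $\psi:\mathbb C^n\to Y$ with image Runge in $Y$, and numbers $x_0\in\mathbb C^*$ and $\varepsilon>0$, such that:*

* *$|1-x/x_0|<1/2$ on $\psi(T)$;*
* *$\sigma_c\psi(T)$ lies in the polynomial hull of $\sigma_c\psi(W)$ whenever $\max|c_i|\le\varepsilon$.*

*Proof.* Use the notation of (F5). The set $E=\gamma(\Delta)$ is $\mathcal O(Y)$-convex. Choose $\eta>0$ with $M+\overline{\mathbb B}_{2\eta}\subset E$ and $E\cap\overline{\mathbb B}_\eta=\varnothing$.

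Choose a point of $\mathbb B_\eta\cap Y$, with first coordinate $x_0$, and a closed ball $D\subset\mathbb B_\eta\cap Y$ about it. Take $D$ so small that $|1-x/x_0|<1/2$ on $D$, and that some function in $\mathcal O(Y)$ maps $D$ and $E$ into disjoint closed discs.

Composing $\theta$ with a dilation of $\mathbb C^n$ and an automorphism of $Y$, we may assume $T':=\theta(T)\subset\operatorname{int}D$. The set $T'$ is $\mathcal O(Y)$-convex, and hence polynomially convex by (F1). So $Y\setminus T'$ is connected. Choose a smooth path $\Gamma$ in $Y\setminus T'$ from the $\gamma$-image of the centre of $\Delta$ to a point of $\theta(\operatorname{int}W)$.

Define an isotopy that is the identity near $T'$ and moves $E$ in two stages. First shrink $E$ to a very small set, using the conjugates by $\gamma$ of the homotheties of $\Delta$. Then translate this small set along $\Gamma$. The small set is polynomially convex by (F1), and so are its translates. By (F2), the union of the moving set with $T'$ is $\mathcal O(Y)$-convex throughout. The final map $h$ satisfies $h(E)\subset\theta(W)$.

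Applying (F3) to the reversed isotopy gives $\beta\in\operatorname{Aut}Y$ with $\beta(T')\subset\operatorname{int}D$ and $|\beta h-\mathrm{id}|<\eta$ on $E$. Both properties also hold for $\sigma_c\beta$ when $c$ is small. Put $\psi=\beta\theta$. By (F6),
$$\sigma_c\psi(W)\supset\sigma_c\beta h(E)\supset M+\overline{\mathbb B}_\eta .$$
The hull of the last set contains $\overline{\mathbb B}_\eta\supset D\supset\sigma_c\psi(T)$. ∎

A *cube* is a closed cube in $\mathbb C^N=\mathbb R^{2N}$ with sides parallel to the axes. A *star over a cube $Q$* is a polynomially convex set of the form $H=\Psi(K)$, where $\Psi$ is a fibred embedding and $K$ is a compact polynomially convex set such that:

* $Q\times\{0\}\subset K\subset Q\times\mathbb C^n$;
* $\delta_t(K)\subset K$ for $0\le t\le1$, where $\delta_t(s,z)=(s,tz)$.

The next lemma uses the idea of [FW, Lemma 3.2].

**Lemma 3.2.** *Let $H$ be a star over $Q$, and let $a:\mathbb C^N\to\mathbb C^n$ be a holomorphic map whose graph misses $H$. There is a fibred automorphism $\alpha$ with $\alpha_s(a(s))=0$ for all $s$ and $\alpha(H)\subset\{\operatorname{Re}z_1<0\}$.*

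*Proof.* After a fibred translation, $a=0$. Then $b(s)=\Psi_s(0)$ does not vanish on $Q$. Put $\mu=\frac12\min_Q|b|$ and fix $s_0\in Q$.

The maps $\Psi\delta_t\Psi^{-1}$, with $t$ decreasing from $1$, shrink $H$ within itself. The images are polynomially convex by (F1). Stop when the image lies in $\{|z-b(s)|<\mu\}$. Continue the isotopy with the fibred translations
$$z\mapsto z-b(s)+b((1-t)s+ts_0),\qquad 0\le t\le1.$$
Every image $H'$ of $H$ along this isotopy is polynomially convex and misses $\{z=0\}$. The last image lies in $\{|z-b(s_0)|<\mu\}$.

On a Stein neighbourhood of $H'$ we can write $1=\sum z_ig_i$ with $g_i$ holomorphic. Approximating the $g_i$ by polynomials gives a polynomial that vanishes on $\{z=0\}$ and is close to $1$ on $H'$. By (F2), $H'\cup(Q\times\{0\})$ is polynomially convex.

Extend the isotopy by the identity near $Q\times\{0\}$, and approximate its final map by a fibred automorphism $\alpha'$, using (F3). Let $U$ be a unitary map taking $b(s_0)$ to $(-|b(s_0)|,0,\dots,0)$. If the approximation is close, then $\alpha_s=U(\alpha'_s-\alpha'_s(0))$ has the required properties. ∎

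Write a cube as $Q=\{t_1\le0,\dots,t_q\le0\}$, where $t_i$ is the signed distance to the hyperplane containing the $i$-th face. Then $t_i=\operatorname{Re}\ell_i$ for a complex affine function $\ell_i$. The *cells* of $Q$ are the closed sets
$$C_I=\{t_i\ge0\text{ for }i\in I,\quad t_i\le0\text{ for }i\notin I\},\qquad I\subset\{1,\dots,q\}.$$

**Proposition 3.3.** *Suppose we are given:*

* *a cube $Q$, a neighbourhood $Q^+$ of $Q$, and a number $\kappa>0$;*
* *compact sets $P\subset P^*$ in $\mathbb C^N\times\mathbb C^n$, and a star $H$ over $Q$ containing $P|_Q$;*
* *a holomorphic map $a:\mathbb C^N\to\mathbb C^n$ whose graph misses $H$, and a neighbourhood $\mathcal T$ of this graph with compact fibres.*

*Then there is a fibred embedding $\Phi$ with the following properties.*

**(a)** *Let $K$ be a compact set lying over a single cell of $Q$. Suppose that either $K\subset P$, or $K\subset P^*$ and $K|_{Q^+}=\varnothing$. Then $\widehat{\Phi(K)}=\Phi(\widehat K)$.*

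**(b)** *For every $s\in Q$, the set of $z\in P^*(s)$ with $\Phi_s(z)\notin\widehat{\Phi_s(\mathcal T(s))}$ has Lebesgue measure less than $\kappa$.*

*Proof.* Take $\alpha$ from Lemma 3.2, and put
$$T=\{z:\max_i|z_i|\le\rho,\ \operatorname{dist}(z_1,[0,\infty))\ge\delta\},\qquad W=\overline{\mathbb B}_{\delta/2}.$$
The set $T$ is a product of planar compact sets with connected complements, so it is polynomially convex. Choose $\rho$ large and then $\delta$ small, so that for all $s\in Q$
$$\alpha_s(P(s))\subset T,\qquad W\subset\alpha_s(\mathcal T(s)),\qquad \operatorname{vol}\big(P^*(s)\setminus\alpha_s^{-1}(T)\big)<\kappa .$$
Take $\psi,x_0,\varepsilon$ from Lemma 3.1. For a number $\lambda>0$ to be chosen, set
$$c_i(s)=\varepsilon e^{\lambda\ell_i(s)},\qquad \Phi_s=\sigma_{c(s)}\circ\psi\circ\alpha_s .$$
On $Q$ we have $|c_i|\le\varepsilon$. So (b) holds for every $\lambda$.

The image of $\Phi$ is a Stein Runge domain in $\mathbb C^N\times Y$. By (F1), to prove (a) it therefore suffices to show that $\widehat{\Phi(K)}$ misses $\{x=0\}$. We construct an entire function that equals $1$ on $\{x=0\}$ and has modulus less than $1$ on $\Phi(K)$.

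The functions
$$F_i(s,x,y,w)=1+\frac1{c_i(s)}\Big(\sum_{k<i}c_k(s)x^{i-k}-x^iy\Big),\qquad 1\le i\le q,$$
are entire and equal $1$ on $\{x=0\}$. If $\psi\alpha_s(z)=(x,y_0,w)$, then substitution gives
$$F_i(\Phi(s,z))=-\frac1{c_i(s)}\Big(x^iy_0+\sum_{k>i}c_k(s)x^{i-k}\Big).$$
For $(s,z)\in P^*$, the quantities $x$, $1/x$ and $y_0$ are bounded independently of $\lambda$. Hence, with $t^+=\max(t,0)$,
$$|F_i\circ\Phi|\le C\exp\Big(\lambda\Big(\sum_{k>i}t_k^+-t_i\Big)\Big)\quad\text{on }P^*,$$
where $C\ge1$ does not depend on $\lambda$.

Let $\tau=\sum_kt_k^+$, which is the $\ell^1$-distance to $Q$. Put $G_I=\prod_{i\in I}F_i^{2^{i-1}}$. On the cell $C_I$,
$$\sum_{i\in I}2^{i-1}\Big(\sum_{k>i}t_k^+-t_i\Big)=\sum_{k\in I}t_k\Big(\sum_{i\in I,\,i<k}2^{i-1}-2^{k-1}\Big)\le-\tau .$$
Therefore, with $C_1=C^{2^q}$,
$$|G_I\circ\Phi|\le C_1e^{-\lambda\tau}\quad\text{on }P^*|_{C_I}.\tag{3.1}$$

Let $u=1-x/x_0$. The function $u\circ\Phi$ does not depend on $\lambda$, and its modulus is less than $1/2$ on $P|_Q$. We now make three choices, in this order.

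1. By compactness, choose $\tau_0>0$ such that $\{\tau\le\tau_0\}\subset Q^+$ and $|u\circ\Phi|\le1/2$ on $P\cap\{\tau\le\tau_0\}$.
2. Choose $p\in\mathbb N$ with $C_12^{-p}<1$.
3. Choose $\lambda$ with $C_1e^{-\lambda\tau_0}\max_{P^*}|u\circ\Phi|^p<1$.

By (3.1), over $C_I$ we have $|(u^pG_I)\circ\Phi|<1$ both on $P\cap\{\tau\le\tau_0\}$ and on $P^*\cap\{\tau\ge\tau_0\}$. The union of these two sets contains every $K$ in (a). Since $u^pG_I=1$ on $\{x=0\}$, this proves (a). ∎

## 4. Scheduling the modifications

Let $L_r=[-r,r]^{2N}$. For $r\ge1$, let $\mathcal Q_r$ be the finite set of cubes of the grid $3^{-r}\mathbb Z^{2N}$ that lie in $\operatorname{int}L_r$. Put $\mathcal Q=\bigcup_r\mathcal Q_r$. From now on, all cubes belong to $\mathcal Q$ unless stated otherwise.

For $Q\in\mathcal Q_r$, call $r(Q)=r$ its *generation*. Let $Q^+$ and $3Q$ be the concentric enlargements of $Q$ by the factors $5/3$ and $3$. Thus $Q^+$ is a union of grid cubes of side $3^{-r-1}$. Write
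$$Q'\to Q\quad\text{if}\quad r(Q')<r(Q)\ \text{ and }\ Q'^+\cap Q\ne\varnothing .$$
In that case every point of $Q$ is within sup-distance $\frac23 3^{-r(Q')}$ of $Q'$. Disjoint cubes of one grid are at least a side length apart. Hence:

**(G)** *If $Q'\to Q$, then $Q\subset3Q'$. Moreover, $Q'$ meets every union of grid cubes of side $3^{-r(Q')}$ that $Q$ meets.*

We apply the second statement to $\mathbb C^N\setminus\operatorname{int}L_j$, and to $Q''^+$ when $r(Q'')<r(Q')$.

Given a function $m:\mathcal Q\to\mathbb N=\{1,2,\dots\}$, call a point $s$

* *quiet* if, for every $\mu$, only finitely many $Q$ satisfy $s\in3Q$ and $m(Q)\le\mu$;
* *active* if, for some $\mu$, infinitely many $Q$ satisfy $s\in Q$ and $m(Q)\le\mu$, but only finitely many satisfy $s\in3Q$ and $m(Q)<\mu$.

**Lemma 4.1.** *For every $F_{\sigma\delta}$ set $A\subset\mathbb C^N$ there is a function $m$ for which all points of $A$ are quiet and all other points are active.*

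*Proof.* Write $\mathbb C^N\setminus A=\bigcup_\mu D_\mu$, where $D_\mu=\bigcap_iU_{\mu,i}$ and the open sets $U_{\mu,i}$ decrease in $i$. Let $\mathcal W_{\mu,i}$ be the Whitney family consisting of the maximal cubes among those with $r(Q)\ge i$ and $3Q\subset U_{\mu,i}$. This family covers $U_{\mu,i}$.

A point $s$ lies in $3Q$ for only finitely many $Q\in\mathcal W_{\mu,i}$. Indeed, there are none if $s\notin U_{\mu,i}$. If $s\in U_{\mu,i}$, then the parent of every sufficiently small $Q$ with $s\in3Q$ also satisfies the two conditions, so $Q$ is not maximal.

Put $\mathcal W_\mu=\bigcup_i\mathcal W_{\mu,i}$. A point of $D_\mu$ lies in infinitely many cubes of $\mathcal W_\mu$. A point outside $D_\mu$ lies in $3Q$ for only finitely many $Q\in\mathcal W_\mu$. Hence
$$m(Q)=\min\big(\{r(Q)\}\cup\{\mu:Q\in\mathcal W_\mu\}\big)$$
has the required properties. For $s\notin A$, use the least $\mu$ with $s\in D_\mu$. ∎

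Now let $m$ be arbitrary. Define $J(Q)$ to be the least $j\ge1$ such that
$$Q\subset\operatorname{int}L_j,\quad\text{and}\quad m(Q')\ge m(Q)\ \text{ whenever }Q'\to Q\text{ and }r(Q')\ge j.\tag{4.1}$$
This condition persists when $j$ increases, and it holds for $j=r(Q)$.

Say that $j$ is *alive on $Q$* if $j\le r(Q)$, $Q\subset\operatorname{int}L_j$, and
$$J(Q')\ge j\ \text{ whenever }Q'\to Q\text{ and }r(Q')\ge j.$$
In the construction, the modifications over $Q$ will protect a compact set introduced in round $J(Q)$. The index $j$ is alive on $Q$ when all earlier modifications near $Q$ have protected the set introduced in round $j$.

**Lemma 4.2.**

1. *$J(Q)$ is alive on $Q$.*
2. *If $s$ is quiet, there are infinitely many $j$ that are alive on all sufficiently small cubes containing $s$.*
3. *If $s$ is active, there is a $j$ such that $J(Q)=j$ for infinitely many cubes $Q\ni s$.*

*Proof.* (1) Let $j=J(Q)$; we may assume $j>1$. Suppose $Q'\to Q$ and $r(Q')\ge j$. Condition (4.1) fails for the pair $(Q,j-1)$, in one of two ways.

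* $Q\not\subset\operatorname{int}L_{j-1}$. By (G), the same is true of $Q'$.
* There is $Q''\to Q$ with $r(Q'')=j-1$ and $m(Q'')<m(Q)$. Then $Q''\to Q'$ by (G), and $m(Q'')<m(Q)\le m(Q')$.

In both cases (4.1) fails for $(Q',j-1)$. So $J(Q')\ge j$.

(2) Take any $r_0$ with $s\in\operatorname{int}L_{r_0}$. Consider the cubes $Q''$ with $s\in Q''^+$ and $r(Q'')\ge r_0$, and let $\mu$ be the least value of $m$ on them. Since $s$ is quiet, only finitely many of them attain this value. Fix one of these, $Q''$, of greatest generation. Put $j=r(Q'')+1>r_0$.

There are only finitely many cubes $Q'$ with $s\in3Q'$, $r(Q')\ge j$ and $m(Q')\le\mu$. By the choice of $Q''$, none of them has $s\in Q'^+$. So if $Q\ni s$ is small enough, none of them satisfies $Q'\to Q$.

Take such a $Q$, with $r(Q)\ge j$ and $Q\subset\operatorname{int}L_j$. Suppose $Q'\to Q$ and $r(Q')\ge j$. By (G) we have $s\in3Q'$, so $m(Q')>\mu=m(Q'')$. Also $Q$ meets $Q''^+$ at $s$, so $Q''\to Q'$ by (G). Hence $J(Q')>r(Q'')=j-1$. Thus $j$ is alive on $Q$. Since $r_0$ can be arbitrarily large, (2) follows.

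(3) Take $\mu$ from the definition of an active point. Choose $j_0$ with $s\in\operatorname{int}L_{j_0}$ and larger than the generation of every $Q'$ with $s\in3Q'$ and $m(Q')<\mu$. By (G), every small $Q\ni s$ with $m(Q)\le\mu$ has $J(Q)\le j_0$. There are infinitely many such cubes, so some value of $J$ occurs infinitely often. ∎

## 5. The construction

Fix a function $m:\mathcal Q\to\mathbb N$ and a family $(B_s)$ as in Theorem B. We construct copies $X^1\subset X^2\subset\cdots$ of $\mathbb C^N\times\mathbb C^n$, each with its own coordinates. Each inclusion is a finite composition of fibred embeddings, which we call *modifications*. The union $X$ is a long $\mathbb C^{N+n}$, and $X\to\mathbb C^N$ is a holomorphic family of long $\mathbb C^n$'s.

Enumerate in advance all pairs $(i_l,D_l)$, where $i_l\in\mathbb N$ and $D_l\subset\mathbb C^n$ is a closed ball with rational centre and radius, in such a way that $i_l\le l$. The $l$-th *test tube* is $\mathcal T_l=\mathbb C^N\times D_l\subset X^{i_l}$.

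Round $r$ starts with $X^r$. We choose a number $R_r>0$, put
$$P_r=\{(s,z)\in X^r:\ s\in L_r,\ z\in R_rB_s\},$$
and then perform finitely many modifications, each assigned to a cube $Q\in\mathcal Q_r$. They will satisfy:

**(I)** *A modification assigned to $Q\in\mathcal Q_r$ does not change the hull of $P_j|_E$ if $j\le r$, $E\in\mathcal Q$, $r(E)\ge r$, and either $j\le J(Q)$ or $E\cap Q^+=\varnothing$.*

Property (I) for the rounds before $r$, together with the definition of "alive" and (F1), gives:

**(II)** *If $j$ is alive on $E\in\mathcal Q_r$, then $P_j|_E$ has the same hull in $X^r$ as in $X^j$. In particular, $P_j(s)$ is polynomially convex in $X^r_s$ for all $s\in E$.*

### Round $r$, first step: choosing $R_r$

We first choose a finite set $\mathcal G_r\subset\operatorname{Aut}\mathbb C^n$ containing the identity. Using the coordinates of $X^r$, we regard its elements as biholomorphisms $X^r_s\to\mathbb C^n$. We require:

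**(III)** *If $j<r$ is alive on $E\in\mathcal Q_r$, $s\in E$ and $g\in\mathcal G_j$, then some $g'\in\mathcal G_r$ satisfies $|g'-g|<2^{-r}$ on $P_j(s)$.*

For fixed $j,E,s,g$, such an automorphism $g'$ exists by (II) and (F4), applied to the inclusion $X^j_s\subset X^r_s$. The same $g'$ works for all nearby $s$. There are finitely many triples $(j,E,g)$ and each $E$ is compact, so finitely many automorphisms suffice.

The sets $B_s$, $s\in L_r$, contain a common ball about $0$. We can therefore take $R_r$ so large that:

**(IV)** *For $s\in L_r$, the set $\operatorname{int}P_r(s)$ contains $P_{r-1}(s)$ and the closed coordinate ball of radius $r$ in each $X^i_s$, $i\le r$. Moreover $g(\operatorname{int}P_r(s))\supset\overline{\mathbb B}_{r+1}$ for all $g\in\mathcal G_r$.*

Here $P_0=\varnothing$.

### Round $r$, second step: the modifications

For $Q\in\mathcal Q_r$, let $H_Q$ be the hull of $P_{J(Q)}|_Q$ in $X^{J(Q)}$. In the coordinates of that space, $H_Q$ lies over $Q$, contains $Q\times\{0\}$, and is invariant under $\delta_t$ for $0\le t\le1$.

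Go through the cubes $Q\in\mathcal Q_r$ in an order in which $J(Q)$ is **non-increasing**. For each $Q$, and for each $l\le r$ with $\mathcal T_l\cap H_Q=\varnothing$, apply Proposition 3.3 in the current space with
$$P=P_{J(Q)},\qquad P^*=P_r,\qquad H=H_Q,\qquad \mathcal T=\mathcal T_l,$$
and with $a$ the central section of $\mathcal T_l$. The target of the resulting embedding becomes the current space. The last space obtained is $X^{r+1}$.

Every cube of generation at least $r$ lies in a single cell of $Q$. Also $P_j\subset P_{J(Q)}$ for $j\le J(Q)$, and $P_j\subset P_r$ for $j\le r$. So Proposition 3.3(a) gives (I).

We must check that $H_Q$ is a star in the current space. By Lemma 4.2(1) and (II), it is the hull of $P_{J(Q)}|_Q$ in $X^r$. All earlier modifications in this round are assigned to cubes $Q'$ with $J(Q')\ge J(Q)$. By (I), they do not change this hull. Thus $H_Q$ is still polynomially convex, and so it is a star.

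The Jacobians of the finitely many coordinate changes made so far are bounded below on compact sets. Taking $\kappa$ small at each modification, we obtain from Proposition 3.3(b) and (IV):

**(V)** *Let $s\in Q\in\mathcal Q_r$, $l\le r$, and $\mathcal T_l\cap H_Q=\varnothing$. For each $i\le r$, the set $\mathcal H(\mathcal T_l(s))\subset X_s$ contains the coordinate ball of radius $r$ in $X^i_s$, except for a set of measure less than $1/r$ in those coordinates.*

This completes the construction. We record one more property.

**(VI)** *Suppose cubes $Q_\nu$ with $J(Q_\nu)=j$ converge to a point $s$, and $\mathcal T_l(s)\cap P_j(s)=\varnothing$. Then $\mathcal T_l\cap H_{Q_\nu}=\varnothing$ for all large $\nu$.*

Indeed, in the coordinates of $X^j$,
$$H_{Q_\nu}\subset Q_\nu\times\operatorname{conv}\Big(\bigcup_{t\in Q_\nu}R_jB_t\Big).$$
These sets converge to $P_j(s)$, which is disjoint from the compact set $\mathcal T_l|_{L_j}$.

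### The resulting family

**Lemma 5.1.** *If $s$ is quiet, then $X_s\cong\mathbb C^n$.*

*Proof.* By Lemma 4.2(2), we can choose $j_1<j_2<\cdots$ such that each $j_i$ is alive on a cube of $\mathcal Q_{j_{i+1}}$ containing $s$. By (III), there are $g_i\in\mathcal G_{j_i}$ with $|g_{i+1}-g_i|<2^{-i}$ on $U_i=\operatorname{int}P_{j_i}(s)$. By (IV), the sets $U_i$ increase to $X_s$, and $g_i(U_i)\supset\overline{\mathbb B}_{i+1}$. Apply Lemma 2.1. ∎

**Lemma 5.2.** *If $s$ is active, then $X_s$ has no nonconstant plurisubharmonic functions, and its stable core is $\operatorname{int}P_j(s)$ for some $j$ with $s\in L_j$.*

*Proof.* Take $j$ from Lemma 4.2(3). By Lemma 4.2(1) and (II), $P_j(s)$ is polynomially convex in $X_s^r$ for infinitely many $r$. So $\mathcal H(P_j(s))=P_j(s)$, and $\operatorname{int}P_j(s)$ lies in the stable core.

Every neighbourhood of a point outside $\operatorname{int}P_j(s)$ contains some $\mathcal T_l(s)$ disjoint from $P_j(s)$. By (VI) and (V), the complement of $\mathcal H(\mathcal T_l(s))$ in $X_s$ has measure zero. In particular, this hull is not relatively compact. So the stable core is exactly $\operatorname{int}P_j(s)$.

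Fix one such $l$, and let $v$ be plurisubharmonic on $X_s$. Polynomial and plurisubharmonic hulls agree in $\mathbb C^n$. Hence $v\le\max_{\mathcal T_l(s)}v$ on $\mathcal H(\mathcal T_l(s))$, and so almost everywhere. By the sub-mean value inequality, the bound holds everywhere. Thus $v$ attains its maximum and is constant. ∎

**Lemma 5.3.** *The family $X\to\mathbb C^N$ is smoothly trivial.*

*Proof.* Every fibred embedding $\Phi$ is smoothly isotopic to the identity through fibred embeddings. To see this, deform $\Phi_s$ to its affine part by $\Phi_s(0)+(\Phi_s(tz)-\Phi_s(0))/t$, then contract the parameter $s$ to $0$, and finally use the connectedness of the affine group. Cutting off the vertical vector field of this isotopy gives a fibred diffeomorphism that agrees with $\Phi$ on any given compact set.

We can therefore choose inductively fibred diffeomorphisms $h_r:X^r\to\mathbb C^N\times\mathbb C^n$ such that $h_{r+1}=h_r$ on
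$$P_r\cup\bigcup_{i\le r}h_i^{-1}(L_i\times\overline{\mathbb B}_i).$$
By (IV), the sequence $(h_r)$ is eventually constant near each point of $X$. Its limit is a bijective fibred local diffeomorphism $X\to\mathbb C^N\times\mathbb C^n$. ∎

## 6. Proofs of the existence statements

**Proof of Theorem B.** Take $m$ from Lemma 4.1 and apply Lemmas 5.1–5.3. For $s\notin A$, the map $e_s$ is $z\mapsto(s,R_jz)\in X^j$, with $j$ as in Lemma 5.2. ∎

**Proof of Theorem C.** Let $N=1$ and $B_s=\overline{\mathbb B}_1$. Choose cubes $Q_\nu\subset\operatorname{int}L_1$ converging to $0$, with the sets $3Q_\nu$ pairwise disjoint. Put $m(Q_\nu)=1$, and $m(Q)=r(Q)$ for all other cubes. Every point is quiet, so every fibre is biholomorphic to $\mathbb C^n$. The family is smoothly trivial by Lemma 5.3.

We have $J(Q_\nu)=1$. Choose $s_\nu\in Q_\nu$, and choose $l$ with $\mathcal T_l(0)\cap P_1(0)=\varnothing$. If the family were tame at $0$, the hulls $\mathcal H(\mathcal T_l(s_\nu))$ would lie in one compact set $K\subset X$ for all large $\nu$. By (VI) and (V), every point of $X^1_0$ is a limit of points of these hulls. So $X_0^1\cong\mathbb C^n$ would lie in $K$, and hence in a bounded subset of some $X^r_0\cong\mathbb C^n$. This contradicts Liouville's theorem. ∎

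For Theorem A we need rigid, pairwise inequivalent convex bodies. Choose $k\ge\max(n,2N)$ distinct unit vectors $v_1,\dots,v_k$ that span $\mathbb C^n$. Choose $\epsilon\in(0,1)$ so small that the caps $\{|z|\le1,\ \operatorname{Re}\langle z,v_i\rangle\ge1-\epsilon\}$ are pairwise disjoint. Let $I_1,\dots,I_k\subset(1-\epsilon,1)$ be disjoint open intervals. For $h\in\prod I_i$ put
$$B(h)=\{|z|\le1:\ \operatorname{Re}\langle z,v_i\rangle\le h_i\text{ for all }i\}.$$

**Lemma 6.1.** *If a biholomorphic map $F$, defined on a connected neighbourhood of $B(h)$, maps $B(h)$ onto $B(h')$, then $h=h'$ and $F=\mathrm{id}$.*

*Proof.* The smooth part of $\partial B(h)$ consists of an open piece of the unit sphere and $k$ flat faces. The Levi form distinguishes the two kinds of points. So $F$ maps a piece of the sphere into the sphere, and it maps the $i$-th face onto the $i'$-th face for some permutation $i\mapsto i'$. By the Poincaré–Alexander theorem [A], $F$ is an automorphism of the unit ball. In particular, it is a projective transformation.

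For small real $t$, the complex hyperplanes $\{\langle z,v_i\rangle=h_i+\sqrt{-1}\,t\}$ have open pieces in the $i$-th face. Their images are therefore complex hyperplanes parallel to $v_{i'}^\perp$. Let $\Lambda_i$ be the part at infinity of $v_i^\perp$. Intersecting these hyperplanes in $\mathbb{CP}^n$ gives $F(\Lambda_i)=\Lambda_{i'}$.

The subspaces $\Lambda_i$ span the hyperplane at infinity. So $F$ is affine, and hence unitary. Comparing the normals of the faces and their distances from $0$, we get $Fv_i=v_{i'}$ and $h_i=h'_{i'}$. The intervals $I_i$ are disjoint, so $i'=i$. Thus $h=h'$ and $F=\mathrm{id}$. ∎

**Proof of (1)⇒(4) in Theorem A.** Let $\iota:S\to\mathbb C^N$ be injective and holomorphic. Every $F_\sigma$ subset of $S$ is $\sigma$-compact, and $\iota$ preserves intersections. So $\iota(A)$ is an $F_{\sigma\delta}$ set. Since we can pull families back by $\iota$, we may assume $S=\mathbb C^N$.

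Choose a continuous injection $h:\mathbb C^N\to\prod I_i$, and apply Theorem B with $B_s=B(h(s))$. Let $s\notin A$, and let $F:X_s\to X_t$ be biholomorphic. Then $t\notin A$, since $X_s\not\cong\mathbb C^n$. The map $F$ preserves the closures of the stable cores, so it maps $e_s(B_s)$ onto $e_t(B_t)$. Lemma 6.1, applied to $e_t^{-1}Fe_s$, shows that $s=t$ and that $F$ is the identity on an open set. Hence $F=\mathrm{id}$. ∎

Clearly (4) implies (2) and (3). It remains to show that each of these implies (1).

## 7. Necessity of the $F_{\sigma\delta}$ condition

Let $\pi:X\to S$ be any holomorphic family of long $\mathbb C^n$'s over any complex manifold. Fix an exhaustion of $X$ by open sets $\mathcal U_1\Subset\mathcal U_2\Subset\cdots$. For an open subset $U$ of a fibre, let $\mathcal H(U)$ be the union of the sets $\mathcal H(K)$ over compact $K\subset U$.

We shall use *product charts*. Let $Z\cong\mathbb C^n$ be open in $X_s$, and let $D\Subset Z$ be open. By Siu's theorem [S], the Stein submanifold $Z$ has a neighbourhood in $X$ with a holomorphic retraction $\rho$ onto $Z$. The map $(\pi,\rho)$ is biholomorphic near $\overline D$. Its inverse gives, for some neighbourhood $V$ of $s$, a fibre-preserving open holomorphic embedding $V\times D\to X$ that is the inclusion over $s$.

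**Lemma 7.1.** *If $\mathcal U\subset X$ is open, then so is $\mathcal U^*=\bigcup_s\mathcal H(\mathcal U\cap X_s)$.*

*Proof.* Let $p\in\mathcal U^*\cap X_s$. Then $p\in\widehat K_Z$ for some open set $Z\cong\mathbb C^n$ in $X_s$ and some compact $K\subset\mathcal U\cap Z$. Take a ball $D\subset Z$ containing $K$, and a product chart $V\times D$. For $(t,v)$ near $(s,0)$, the set $\{t\}\times(K+v)$ lies in $\mathcal U$. Its hull in the Stein open set $\{t\}\times D\subset X_t$ contains $(t,p+v)$. ∎

### The Stein locus

A long $\mathbb C^n$, say $Z=\bigcup Z_k$, is Stein if and only if $\mathcal H(K)$ is relatively compact for every compact $K\subset Z$. Necessity is clear. Conversely, under this condition $Z$ has an exhaustion by compact sets $K_i$, each of which is $\mathcal O(Z_k)$-convex for all large $k$. By successive Oka–Weil approximation, every function holomorphic near $K_i$ is a uniform limit on $K_i$ of functions in $\mathcal O(Z)$. Hence the $K_i$ are $\mathcal O(Z)$-convex, and $\mathcal O(Z)$ separates points and gives local coordinates. So $Z$ is Stein.

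It follows that
$$\{s:X_s\text{ is Stein}\}=\bigcap_a\bigcup_b\Big(S\setminus\pi\big(\mathcal U_a^*\setminus\overline{\mathcal U}_b\big)\Big).$$
By Lemma 7.1 and the openness of $\pi$, this is an $F_{\sigma\delta}$ set. This proves (3)⇒(1).

### The Euclidean locus

For each integer $R\ge2$ and each $V$ in a countable base of $S$, consider the fibre-preserving open holomorphic embeddings $\chi:V\times\mathbb B_{R+2}\to X$. In the compact-open topology they form a second countable space. Choose a countable dense subset of each of these spaces, and let $\mathcal C$ be the union of the chosen subsets.

For $\chi\in\mathcal C$ with data $V,R$, put
$$E_\chi=\{s\in V:\ \mathcal H(\chi_s(\mathbb B_R))\subset\chi_s(\overline{\mathbb B}_{R+1})\}.$$
The set $\chi(V\times\overline{\mathbb B}_{R+1})$ is closed in $\pi^{-1}(V)$. So $E_\chi$ is closed in $V$, by Lemma 7.1. Hence both $E_\chi$ and $S\setminus E_\chi$ are $F_\sigma$ sets.

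Let $\chi'\in\mathcal C$ have data $V',R'$, and let $a\in\mathbb N$. Define $O(\chi,\chi',a)$ to be the set of $s\in V\cap V'$ such that:

* $R'\ge a$;
* $(\overline{\mathcal U}_a\cap X_s)\cup\chi_s(\overline{\mathbb B}_{R-1})\subset\chi'_s(\mathbb B_{R'-1})$;
* $|(\chi'_s)^{-1}\chi_s-\mathrm{id}|<2^{-a}$ on $\overline{\mathbb B}_{R-1}$.

This set is open. We claim that
$$\{s:X_s\cong\mathbb C^n\}=\Big(\bigcup_\chi E_\chi\Big)\cap\bigcap_{\chi,a}\Big((S\setminus E_\chi)\cup\bigcup_{\chi'}\big(E_{\chi'}\cap O(\chi,\chi',a)\big)\Big).\tag{7.1}$$
The right side is an $F_{\sigma\delta}$ set, so the claim implies (2)⇒(1).

Suppose $s$ belongs to the right side. Choose $\chi^0$ with $s\in E_{\chi^0}$. Then choose inductively $\chi^i$, with radius parameter $R_i$, such that $s\in E_{\chi^i}\cap O(\chi^{i-1},\chi^i,i+3)$. Lemma 2.1 applies to $U_i=\chi^i_s(\mathbb B_{R_i-1})$ and $g_i=(\chi_s^i)^{-1}$. Hence $X_s\cong\mathbb C^n$.

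Conversely, suppose $X_s\cong\mathbb C^n$, and identify the two. Let $\alpha\in\operatorname{Aut}\mathbb C^n$ and let $R'\ge2$ be an integer. By the existence of product charts and by density, there are $\chi'\in\mathcal C$ with radius parameter $R'$ such that $\chi'_s$ is arbitrarily close to $\alpha$ on $\overline{\mathbb B}_{R'+1}$. For a close approximation, (F6) gives
$$\chi'_s(\mathbb B_{R'})\subset\alpha(\overline{\mathbb B}_{R'+1/2})\subset\chi'_s(\overline{\mathbb B}_{R'+1}).$$
The middle set is polynomially convex, so $s\in E_{\chi'}$. In particular, $s\in\bigcup_\chi E_\chi$.

Now let $s\in E_\chi$ and $a\in\mathbb N$. The polynomial hull of $K=\chi_s(\overline{\mathbb B}_{R-1})$ lies in $\chi_s(\mathbb B_{R+2})$. So $K$ is polynomially convex, by (F1). By (F4), there is an automorphism $\alpha$ with $|\alpha^{-1}\chi_s-\mathrm{id}|<2^{-a}$ on $\overline{\mathbb B}_{R-1}$.

Choose $R'\ge a$ so large that $\alpha(\mathbb B_{R'-2})$ contains $K\cup(\overline{\mathcal U}_a\cap X_s)$. If $\chi'_s$ approximates $\alpha$ closely enough, as above, then $s\in E_{\chi'}\cap O(\chi,\chi',a)$. This proves (7.1) and completes the proof of Theorem A. ∎
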